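# A criterion for condensation in the Nagel-Schreckenberg model with multistep acceleration

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study condensation in the Nagel-Schreckenberg traffic model with $v_{\max}\ge3$ in the limit of strong overbraking, $q=1-p\to0$. Jams can split up in this case, which has been argued to rule out condensation. We show that splitting is balanced by merging, and determine the balance with rigorous upper and lower bounds that agree up to constant factors. At densities $Cq\le\rho\le q^{3/7}$, with $C$ a constant, the jam size is of order $(\rho/q)^{3/4}$ and the relative mismatch between jam outflow and inflow is of order $(q/\rho)^{3/4}$. In dilute jammed traffic, the jam size diverges if and only if $\rho/q\to\infty$, for every $v_{\max}\ge3$. For $Cq\le\rho\le1/2$ the flow falls short of $q$ by a fraction of order $\rho+(q/\rho)^{3/4}$, and it peaks at a density of order $q^{3/7}$.

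## I. Introduction

Driven particles that obstruct each other can collect into arbitrarily large clusters, even in one dimension. Such condensation is well understood when the steady state factorizes, as in the zero-range process [1]. Traffic models are harder. The Nagel-Schreckenberg (NS) model [2] has been solved for $v_{\max}=1$ [3], but what is known about its jams at higher velocities rests mainly on simulations and approximations. These include a random-walk description of jam sizes [4], an estimate of the jam dissolution speed [5], and an analogy with chipping models [6,7]. Condensation has been established rigorously in a slow-to-start model with velocities 0 and 1, whose jams merge but never split [8,9].

For the NS model, the most promising regime is that of braking probability $p\to1$, where simulations show signs of a sharp transition [10]. Miedema, de Wijn and Schall [11] proposed two conditions for condensation: jams must not split up, and the relative difference between their outflow and inflow must vanish. Using rate equations and simulations, they concluded that the limit $p\to1$ produces a condensate for $v_{\max}=2$, but that split-up prevents one for all $v_{\max}>2$. They did not determine how often jams split or how large they become.

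Here we determine the effect of split-up for every $v_{\max}\ge3$, directly from the update rules and without any closure approximation. With $q=1-p$, we find a jam size of order $(\rho/q)^{3/4}$. The conclusion of Ref. [11] is thus borne out at densities proportional to $q$, but it does not extend to higher densities. For $q\ll\rho\ll1$ the inflow matches the outflow and the jam size diverges, although acceleration takes several steps. We also obtain the resulting nonanalytic fundamental diagram. To our knowledge these exponents are new.

## II. Criterion

### A. Class of models

We consider the NS models with $V=v_{\max}\ge3$. Car $i+1$ drives directly behind car $i$. Instead of the position $x_i$ we use $y_i=x_i+i$, which counts empty sites. The gap of car $i$ is $g_i=y_{i-1}-y_i\ge0$. The car passes empty site $k$ when $y_i$ first exceeds $k$.

At each time, each car independently omits the random braking step with probability $q$. We call this a *kick*. With $u=\min\{v_i(t)+1,V,g_i(t)\}$, the update is

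$$
v_i(t+1)=\begin{cases}u&\text{if kicked at time }t,\\ \max\{u-1,0\}&\text{otherwise,}\end{cases}
\qquad y_i(t+1)=y_i(t)+v_i(t+1).
$$

A car is *at rest* if $v_i=0$, and *moving* otherwise. It needs a kick to gain speed, and also to cover the whole of a nonzero gap in one step. The gaps obey

$$
g_i(t)=g_i(t-1)-v_i(t)+v_{i-1}(t)\ \ge\ v_{i-1}(t). \tag{1}
$$

We first work on the infinite road, where a car is unaffected by the kicks of the cars behind it. The cars start at rest in any arrangement of density $\rho$. Thus $y_0(0)=0$ and $y_i(0)=-hi+o(|i|)$, where $h=(1-\rho)/\rho$ is the mean gap. The ring is treated in Sec. III A.

We set

$$
\epsilon=qh,\qquad \delta=\epsilon^{3/4}+1/h .
$$

The symbols $c$ and $C$ denote positive constants that are independent of $q$, $\rho$ and $V$ and may change from line to line. We write $a\asymp b$ if $cb\le a\le Cb$. Unless stated otherwise, we assume $Cq\le\rho\le1/2$, so that $h\ge1$ and $\epsilon$ is below a small constant.

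Two quantities measure condensation.

**Inflow deficit.** Let $\bar v=y_0(t)/t$ be the mean velocity and $J=\rho\bar v$ the flow. Our bounds on $\bar v$ hold with probability tending to one as $t\to\infty$. A compact jam releases cars at rate $r_{\rm out}=q$. The traffic carries cars past an empty site, and hence towards such a jam, at rate $r_{\rm in}=\bar v/h$. We define

$$
\Delta=\frac{r_{\rm out}-r_{\rm in}}{r_{\rm out}}=1-\frac{J}{q(1-\rho)} . \tag{2}
$$

The balance condition of Ref. [11] corresponds to $\Delta\to0$.

**Jam size.** Let $r_i(k)$ be the distance from the last resting place of car $i$ to the empty site $k$, when it passes that site. We write $\langle\cdot\rangle$ for the expectation, or the probability of an event, averaged over $1\le i\le n$ and $0\le k<hn$ with $n$ sufficiently large. The median $\xi$ of $r$ is the typical length of a free stretch of road. The jam size $n_J=\xi/h$ is the mean number of cars per such stretch. As in Ref. [11], condensation refers to a limit of the parameters: we say that it occurs if $n_J\to\infty$.

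### B. Derivation of criterion

The following heuristic picture guides the derivation.

1. A car on a free stretch of length $\xi$ starts a new jam with probability of order $(q\xi)^3$, because this takes three kicks.
2. Jam sizes perform unbiased random walks [4]. A new jam therefore reaches size $n_J$ with probability $1/n_J$, and then lasts while $n_J^2$ cars pass through it.

Creation and loss balance when $n_J(q\xi)^3\sim1$. With $\xi=hn_J$, this gives $n_J\sim\epsilon^{-3/4}$. The same kind of balance sets the scale of weakly branching, coalescing random walks [12]. We now prove it for the NS model.

#### 1. Delays of successive cars

Define the *delay* of car $i$ as $D_i(t)=t-y_i(t)$. Accumulated delays are used in Refs. [8,9] for cars with velocities 0 and 1. Here the delay can also decrease, so we work with its record values.

We keep the cars at rest at negative times, where kicks are drawn but have no effect. Let $t_i(z)$ be the first time at which $D_i=z$, and let $Y_i(z)=t_i(z)-z$ be the position at that time. Both are infinite if $z$ is never reached. The function $Y_i$ is nondecreasing.

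The delay rises only in unit steps, and only when the car does not move. Hence the car is at rest at time $t_i(z)$. We *mark* the value $z$ if car $i$ is kicked at that time, and use an independent coin of bias $q$ if $t_i(z)=\infty$. The $t_i(z)$ are successive stopping times. Given all cars ahead, the marks of car $i$ are therefore independent, each with probability $q$.

Let $W_i(z)$ be the smallest marked value $\ge z$. Then $W_i(z)-z$ is geometric with mean $p/q$. A car at rest stays in place until it is kicked. Moreover $D_i\ge D_{i-1}$, so $t_i(z)\le t_{i-1}(z)$. We obtain

$$
Y_i\big(W_i(z)\big)=Y_i(z)\le Y_{i-1}(z). \tag{3}
$$

Each car thus inherits the delay of its leader, no further downstream, and adds an independent geometric waiting time.

#### 2. Splitting up of jams

Let $z_0$ depend only on the cars ahead of car $i$. Put $z=W_i(z_0)$, $z'=W_{i+1}(z)$, $t_0=t_i(z)$ and $y=Y_i(z)$, and suppose that $y$ is finite. For an integer $2\le d\le1/q$, define the *splitting event*

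$$
B=\{Y_{i+1}(z'+1)\le y+6d\}.
$$

On $B$, the follower incurs a further wait before it gets $6d$ sites beyond $y$. We bound the probability of $B$, given the cars ahead and the history of car $i$ up to its kick at $t_0$.

We require that car $i$ has no kick in $(t_0,t_0+8d]$, which has probability at least $c$. We also require $z'\le z+d$, which has probability at least $qd/2$. Car $i$ then moves with velocity 1 for some number of steps and rests for the remainder of this interval.

If it makes fewer than $6d$ steps, it reaches delay $z+2d\ge z'+1$ at a position $\le y+6d$. Then $B$ follows from Eq. (3).

Otherwise $y_i(t)=t-z$ for $t_0\le t\le t_0+6d$. During this interval the gap of the follower equals $D_{i+1}(t)-z$. The condition $z'\le z+d$ involves only its kicks up to time $t_0+d$. At time $t_0+d+1$, either it has already reached delay $z'+1$, so that $B$ holds, or its gap lies between 1 and $d$. In the latter case it is in one of four states.

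* **Velocity 1, gap $\ge3$.** Nothing changes until a kick, which gives velocity 2 and gap $\ge2$.
* **Velocity $\ge2$, gap $\ge3$.** Without kicks the velocity stays $\ge2$, *because $V\ge3$*, and the gap shrinks to exactly 2 within $d$ steps.
* **Moving, gap 2.** The car keeps moving with gap 2 until a kick reduces the gap to 1.
* **At rest, or gap 1.** Without kicks the car stands for the next $d+1$ steps, and so reaches delay $z'+1$.

At most two kicks, each in a window of $d$ steps, take the follower through this list. This has probability at least $c(qd)^2$ and is over by time $t_0+5d+2\le t_0+6d$. The follower is then still at a position $\le y+6d$. Hence

$$
P(B)\ge c\,(qd)^3 . \tag{4}
$$

The event $B$ is decided before any mark of car $i+1$ above $z'$ is read. On $B$, the additional delay $W_{i+1}(z'+1)-z'$ is therefore one plus a fresh geometric variable, and has mean $1/q$.

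#### 3. Merging versus splitting

Propagate the two delays $z'$ and $W_{i+1}(z'+1)=z'+1+G_0$ through the following cars with the maps $W$. Once they coincide, they stay together. Let $\tilde G_l$ and $G_l$ be the increments of the lower and upper delay at the $l$th following car. The two remain distinct for $m$ cars exactly when

$$
\Sigma_j=\sum_{l=1}^{j}(G_{l-1}-\tilde G_l)\ge0\quad\text{for all }j\le m .
$$

Until they merge they use disjoint marks. The probability $P_m$ of this event is thus that of a symmetric random walk with independent steps. The Sparre Andersen identity [13] states that

$$
\sum_{m\ge0}P_ms^m=\exp\sum_{j\ge1}\frac{s^j}{j}P(\Sigma_j\ge0).
$$

By symmetry, $P(\Sigma_j\ge0)=\frac12+\frac12P(\Sigma_j=0)$. One step has characteristic function $q^2/[q^2+2p(1-\cos\varphi)]$, so $P(\Sigma_j=0)\le C/\sqrt j$ uniformly in $q\le1/2$. The generating function is therefore at most $C(1-s)^{-1/2}$. Since $P_m$ is nonincreasing,

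$$
P_m\le C/\sqrt m . \tag{5}
$$

We now construct a sequence of delays $z_i$. It starts from $z_0=0$ and normally follows $z_i=W_i(z_{i-1})$. Along the way we repeat the following cycle.

1. Test successive disjoint pairs of cars for the event $B$.
2. At the first success, replace $z'$ by $W_{i+1}(z'+1)$, and keep a second sequence that continues from $z'$.
3. Follow both sequences until they merge or $m$ cars have passed. Then resume testing with the next cars.

By Eq. (3), a cycle raises $Y_i(z_i)$ by at most $6d$, and it does not raise it at all if the sequences merge. Given the earlier cars, a cycle fails to merge with probability at most $C/\sqrt m$. By Eqs. (4) and (5), it uses on average at most $C[(qd)^{-3}+\sqrt m]$ cars.

We stop testing after $\lfloor\nu n\rfloor$ cycles, where

$$
\nu=\frac{c}{(qd)^{-3}+\sqrt m}.
$$

All increments and cycle lengths have geometric tails, so the law of large numbers for martingale differences applies. For small enough $c$, the cycles finish within $n$ cars, and

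$$
z_n\ge\frac nq\,(p+\nu)-o(n),\qquad Y_n(z_n)\le \frac{C_0\,\nu d}{\sqrt m}\,n+o(n). \tag{6}
$$

Here $C_0$ is a constant. This holds with probability tending to one, uniformly in the initial positions.

Choose $d=\lceil\epsilon^{1/4}/q\rceil$ and $m=\lceil(2C_0d/h)^2\rceil$. Then $\nu\asymp\epsilon^{3/4}$. Using $q\le\epsilon$, we find

$$
t_n(z_n)\ge z_n+y_n(0)\ge\frac nq(1+\nu-2\epsilon)-o(n).
$$

Up to that time, car $n$ has covered at most $nh(1+\nu/2)+o(n)$ sites. Starting the construction at car $-n$ gives the same statement for car 0. Since $\epsilon\ll\nu$, we obtain $\bar v\le qh(1-\nu/4)$, that is,

$$
\Delta\ge c\,\epsilon^{3/4}. \tag{7}
$$

#### 4. Total delay caused by splitting

We next show that no other process slows the cars down by more than a fraction of order $\delta$. Put

$$
\theta=\epsilon^{3/4},\quad\gamma=\theta q,\quad\lambda=\frac{\theta}{h}(1+C_1\delta),\quad w_i(t)=e^{\gamma t-\lambda y_i(t)},
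$$

where the constant $C_1$ is fixed below. We may assume $C_1\delta\le1$, since the bounds of this subsection and the next are otherwise trivial. We have $q/\lambda\le\epsilon^{1/4}$, and hence $\gamma+q\le\lambda/2$. Every step in which car $i$ moves therefore multiplies $e^{qt}w_i(t)$ by at most $e^{-\lambda/2}$.

Fix a final time $T$. Let $\tau_i(k)$ be the last time in $[0,T]$ at which car $i$ is at rest at a position $\le k$, or $-1$ if there is none. Define

$$
\Psi_i=\sum_{k\ge y_i(0)}e^{\gamma\tau_i(k)-\lambda k}\ \le\ \frac2\lambda\,e^{\gamma T}w_i(0). \tag{8}
$$

Let $A_i$ be the sum of $w_i(t)$ over $0\le t\le T$, and let $M_i$ be the same sum restricted to times at which the car is moving. Then

$$
M_i\le2\Psi_i,\qquad A_i\le C\frac\lambda\gamma\,\Psi_i . \tag{9}
$$

For the first bound, a run of $l$ steps that departs at time $\tau$ passes at least $l$ sites with $\tau_i(k)=\tau$, and $\sum_{j=1}^le^{-\lambda j/2}\le2\sum_{j=0}^{l-1}e^{-\lambda j}$. For the second, write $e^{-\lambda y}\le\lambda\sum_{k\ge y}e^{-\lambda k}$ at each time of rest, and sum over $t\le\tau_i(k)$.

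**Halts.** Car $i$ *halts* at time $s<T$ if $v_i(s)>0=v_i(s+1)$. This requires $g_i(s)\le1$. The halt is *induced* if the leader is at rest at time $s$, and *spontaneous* otherwise.

For a spontaneous halt, Eq. (1) gives $g_i(s)=1$ and $v_i(s)=g_i(s-1)$. Car $i$ was therefore kicked at time $s-1$. Let $a$ and $b$ be the last times before $s$ at which cars $i$ and $i-1$ were at rest. Each car was kicked at its respective time. Put $s_0=\max(a,b)$.

Let $K_i(t)$ be the first kick of car $i$ at a time $\ge t$. We claim that

$$
e^{\gamma\tau_i(k)}\le e^{\gamma K_i(\tau'+1)}+\sum_{s}\big[e^{\gamma K_i(s+1)}-e^{\gamma s_0}\big],\qquad\tau'=\tau_{i-1}(k+1), \tag{10}
$$

where the sum runs over spontaneous halts at positions $\le k$.

This is trivial if $\tau'=T$. Otherwise, consider in order the rest periods of car $i$ at positions $\le k$.

* After an induced halt at time $s$ we have $\tau'\ge s$. The leader has moved on by time $\tau'+1$, so car $i$ departs by $K_i(\tau'+1)$. The same bound holds for the initial rest period.
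* After a spontaneous halt the car departs at $K_i(s+1)$. Here $s_0$ is either its own previous departure time or $b\le\tau'$.

Equation (10) follows by induction over these periods.

For $t$ independent of the kicks of car $i$ after $t$, we have $E\,e^{\gamma[K_i(t+1)-t]}\le1/(1-\theta)$. This applies to $\tau'$, which depends only on the cars ahead. Given the state at time $s+1$, it also bounds the mean of the bracket in Eq. (10) by

$$
e^{\gamma s}\Big[\frac1{1-\theta}-e^{-\gamma(s-s_0)}\Big]\le2\theta\,e^{\gamma s+q(s-s_0)} .
$$

Multiplying Eq. (10) by $e^{-\lambda k}$ and summing over $k$ gives

$$
E\Psi_i\le\frac{e^\lambda}{1-\theta}E\Psi_{i-1}+\frac{4\theta}{\lambda}ES_i+\frac C\lambda w_i(0),
\qquad S_i=\sum_se^{q(s-s_0)}w_i(s). \tag{11}
$$

The sum $S_i$ runs over all spontaneous halts of car $i$. We divide them into two kinds.

**Halts with an intermediate kick.** Suppose that $a\ne b$ and that car $i$ is kicked at a time $a'$ with $a<a'<s-1$. Let $t$ be the second smallest of $a,b,a'$, so that $\min(a,b)<t\le s_0$.

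The car $j\in\{i-1,i\}$ that departed first is moving throughout $[t,s]$. Since $g_i(s)=1$, the halt contributes at most $e^\lambda e^{-\lambda(s-t)/2}w_j(t)$ to $S_i$.

The halt also requires three distinct kicks of the two cars: one at $t$, one of car $i$ at $s-1$, and a third in $[t,s-1]$. Given the state at time $t$, this has probability at most $4(s-t)q^3$. Summing over $s$ and $t$, these halts contribute at most $Cq^3\lambda^{-2}E(M_{i-1}+M_i)$ to $ES_i$.

**All other halts.** Each contributes at most $w_i(s_0)$, and different halts have different $s_0$. We show that one of two coincidences occurs at $t=s_0$.

* (i) Car $i$ is kicked at $t$, and car $i$ or $i-1$ has another kick in $[t-2,t]$.
* (ii) Car $i$ is moving with $g_i(t)\le2$, while car $i-1$ is at rest and is kicked at $t$.

If $a=b$, then (i) holds. Otherwise car $i$ has no kick in $(a,s-1)$, so its velocity is at most 1 on $[a,s-1]$. Hence $g_i(s-1)=v_i(s)\le2$. The leader is moving after $s_0$, so the gap does not decrease on $[s_0,s-1]$, and $g_i(s_0)\le2$.

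For $a<b$ this is (ii), and for $a-2\le b<a$ we have (i). For $b\le a-3$, the leader is moving at times $a-2$, $a-1$ and $a$. Equation (1) with $g_i(a)\le2$ then gives $g_i(a-1)=1$, and next $v_i(a-1)=g_i(a-2)\ge1$. Car $i$ was thus kicked at $a-2$, which is (i).

Coincidence (i) contributes at most $Cq^2EA_i$, as is seen by conditioning on the state at time $\max(t-2,0)$.

In (ii), the kick supplies a factor $q$. From the configuration described there, with probability $p^4$ neither car is kicked for two steps, and car $i$ halts at $t$ or $t+1$. Each run contains at most two such times $t$, and $w_i(t)$ is at most its value at the departure of the run. Departures have expected total weight at most $qEA_i$. Hence (ii) also contributes at most $Cq^2EA_i$.

**Closing the recursion.** With Eq. (9), these estimates give

$$
\frac{4\theta}\lambda ES_i\le C\Big[\theta\frac{q^3}{\lambda^3}+q\Big]E(\Psi_{i-1}+\Psi_i)\le C\theta\delta\,E(\Psi_{i-1}+\Psi_i).
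$$

Since $\lambda\le2\theta\delta$ and $\theta\le\delta$, Eq. (11) becomes

$$
E\Psi_i\le e^{\theta(1+C_2\delta)}E\Psi_{i-1}+\frac C\lambda w_i(0), \tag{12}
$$

where $C_2$ does not depend on $C_1$.

We take $C_1=C_2+1$, so that the growth factor in Eq. (12) is smaller than $e^{\lambda h}$. Because $w_i(0)=e^{\lambda hi+o(|i|)}$, we can iterate towards $i\to-\infty$. The series converges, and the boundary term vanishes by Eq. (8). Uniformly in $T$,

$$
E\Psi_0\le\text{const},\qquad E\Psi_n\le e^{\lambda hn+o(n)} . \tag{13}
$$

By Eq. (9), $Ew_0(T)$ is bounded in $T$. Markov's inequality gives $\bar v\ge\gamma/\lambda-o(1)$, where $\gamma/\lambda=qh/(1+C_1\delta)$. Hence

$$
\Delta\le C\delta . \tag{14}
$$

#### 5. Size of jams

Let $\sigma_i(k)=\max\{z:Y_i(z)\le k\}$ be the largest delay of car $i$ before it passes site $k$. By Eq. (3), the excess delay

$$
e_i(k)=\sigma_i(k)-W_i\big(\sigma_{i-1}(k)\big)
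$$

is nonnegative, and $\sum_{i=1}^nEe_i=E(\sigma_n-\sigma_0)-np/q$.

With $T\to\infty$ we have $\sigma_n(k)\le\tau_n(k)-y_n(0)$. Equation (13) and Jensen's inequality then give, for $0\le k<hn$,

$$
E\sigma_n(k)\le(n+k/h)(1+C_1\delta)/q+hn+o(n). \tag{15}
$$

Initially there are $k/h+o(n)$ cars between car 0 and site $k$. Iterating Eq. (3) over them gives $E\sigma_0(k)\ge pk/(qh)-k-o(n)$. Therefore

$$
q\langle e\rangle\le C\delta . \tag{16}
$$

Define $R_i(k)=k-Y_i(\sigma_i(k))$, the distance from the last delay record. Records are set at rest, so $r_i(k)\le R_i(k)$.

**Long stretches are rare.** Suppose that $R_{i-1}(k)\ge6d$, and apply Eq. (4) with $z_0=\sigma_{i-1}(k)$. We always have $\sigma_{i+1}(k)\ge z'$, and on $B$ we have $\sigma_{i+1}(k)\ge W_{i+1}(z'+1)$. Hence

$$
qE(e_i+e_{i+1})\ge c(qd)^3P(R_{i-1}\ge6d).
$$

We average, use Eq. (16) and rescale $d$. This gives

$$
\langle r\ge d\rangle\le\langle R\ge d\rangle\le\frac{C\delta}{(qd)^3},\qquad1\le d\le1/q, \tag{17}
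$$

where the bound is trivial for $d<12$.

**Short stretches are rare.** For $k\ge d$, let $X_i=q[\sigma_i(k)-\sigma_i(k-d)]$. Then $R_i(k)<d$ exactly when $X_i>0$. The sum of $X_i$ over $k$ telescopes, so Eq. (15) gives $\langle X\rangle\le Cd/h$.

The first record beyond $k-d$ occurs at a stopping time and is followed by a fresh geometric wait. Thus

$$
P(X_i\ge1)\ge p^{1/q}P(X_i>0)\ge\tfrac14P(X_i>0).
$$

Now put

$$
\hat X_i=q\big[W_i(\sigma_{i-1}(k))-W_i(\sigma_{i-1}(k-d))\big].
$$

Given the cars ahead, its mean is $X_{i-1}$. Also $X_i\le\hat X_i+qe_i(k)$. If $X_{i-1}\ge1$, then with probability at least $c$ the lower delay grows by less than $1/q$ and the upper one by at least $2/q$. In that case $\hat X_i\ge X_{i-1}+1$.

For the concave function $f(x)=1-e^{-x/Q}$ with $Q\ge1$, these facts imply

$$
Ef(X_i)\le Ef(X_{i-1})-\frac c{Q^2}P(1\le X_{i-1}\le Q)+\frac qQEe_i .
$$

Since $0\le f\le1$, summing over $i$ and using Eq. (16) gives $\langle1\le X\le Q\rangle\le CQ\delta$. This is a drift argument of the type used for queues by Kingman [14]. Markov's inequality gives $\langle X>Q\rangle\le Cd/(hQ)$. With $Q=1+\sqrt{d/(h\delta)}$ we obtain

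$$
\langle R<d\rangle\le C\big(\delta+\sqrt{\delta d/h}\big).
$$

It remains to compare $r$ with $R$. A car that keeps velocity 1 after its last record sets a new record at its next stop. So $r<R$ requires a kick while the car is moving at a position in $(k-R,k]$. Such a kick occurs within the last $d'$ sites with probability at most $qd'$. Taking $qd'\asymp\delta^{1/4}$ and using Eq. (17) gives $\langle r<R\rangle\le C\delta^{1/4}$. Hence

$$
\langle r<d\rangle\le C\sqrt{\delta d/h}+C\delta^{1/4}. \tag{18}
$$

For $\delta$ below a small constant, Eqs. (17) and (18) confine the median $\xi$ and give

$$
c/\delta\le n_J\le C\delta^{1/3}/\epsilon . \tag{19}
$$

For $\rho\le q^{3/7}$ we have $\delta\asymp\epsilon^{3/4}$. The two sides of Eq. (19) then match, and so do Eqs. (7) and (14). We have proved that, for every $v_{\max}\ge3$ and $Cq\le\rho\le q^{3/7}$,

$$
\boxed{\ \Delta\asymp\Big(\frac q\rho\Big)^{3/4},\qquad n_J\asymp\Big(\frac\rho q\Big)^{3/4},\qquad\xi\asymp q^{-3/4}\rho^{-1/4}.\ } \tag{20}
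$$

Equations (7), (14) and (19) also give a necessary and sufficient criterion. Along any limit $q\to0$, $\rho\to0$ with $\rho\ge Cq$,

$$
\boxed{\ n_J\to\infty\iff\Delta\to0\iff\frac{\rho}{1-p}\to\infty.\ } \tag{21}
$$

## III. Application to traffic flow

### A. Nagel-Schreckenberg on a ring

The bounds (7) and (14) also hold in every steady state on a ring of $N$ cars, once $N$ is large at fixed $q$, $\rho$ and $V$.

To show this, extend the configuration periodically and define $\Phi(t)=\min_i[y_i(t)+hi]$. It grows by between 0 and $V$ per step. It differs from the average of $y_i+hi$ by a function of the gaps, so in a steady state

$$
\bar v=E[\Phi(T)-\Phi(0)]/T .
$$

Influence travels by at most one car per step. For $T<N$, each trajectory therefore has the same law as on the infinite road with independent kicks. The only new feature is that cars may be moving initially.

**Equation (14).** We count time 0 as a time of rest in the definitions of $\tau$, $a$ and $b$. Runs already in progress at time 0 add at most $Cw_i(0)/\lambda$ to $ES_i$. This changes only the prefactor of the last term in Eq. (12).

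We iterate using $y_i(0)\ge\Phi(0)-hi$ and sum over the $N$ cars. The result is

$$
E\,e^{\gamma T-\lambda[\Phi(T)-\Phi(0)]}\le\text{const}\times N .
$$

Jensen's inequality with $T=N-1$ gives $\bar v\ge\gamma/\lambda-O(N^{-1}\ln N)$.

**Equation (7).** We first wait for a jam to form. Let car $i$ attain the minimum in $\Phi$, so that $y_i-y_{i+j}\le hj$ for all $j\ge0$. Consider the following pattern of kicks.

1. Car $i$ receives no kicks, so its velocity is at most $V-1$.
2. Car $i+1$ is kicked at every step until it covers its whole gap, and never afterwards. By Eq. (1), its velocity is then at most $V-2$.
3. This is repeated down the line until car $i+V-1$ is at rest.
4. The next $l$ cars receive no kicks until they too are at rest.

The pattern has bounded duration, and its probability is bounded below independently of $N$ and of the configuration. After a time of bounded mean there is thus a car $j$ at rest, with $l$ followers at rest and with $y_j+hj\le\Phi+K$. The constant $K$ depends only on $h$ and $V$.

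We start the construction of Sec. II B 3 from this car, relabeled as car 0 at position 0 and time 0. The initial delays satisfy $D_i(0)\le hi+K$. Equations (3) and (4) can fail only for cars $i>l$, and only at delays $z\le D_i(0)$.

Since $z_i$ is at least a sum of $i$ independent geometric variables of mean $p/q>2h$, the construction avoids these delays with probability tending to one as $l\to\infty$. Equation (6) then bounds $y_n(T)+hn$, and hence $\Phi(T)$, by $nh(1+\nu/2)+o(n)$ at time $T=(n/q)(1+\nu-2\epsilon)-o(n)$. On the exceptional event, $\Phi$ grows by at most $VT$. Choosing $l$, then $n$, and then $N$ large gives Eq. (7).

### B. Nagel-Schreckenberg with $\rho\gg1-p$

For $q\ll\rho\ll1$, the criterion (21) is met for every $v_{\max}\ge3$. For example, along $\rho=q^{1/2}$ the jam size grows as $q^{-3/8}$, and the free stretches have length of order $q^{-7/8}$.

The fraction of moving cars is at most $\bar v\le\epsilon$, so the inactive clusters of Ref. [11] also diverge in mean length. The divergence of $n_J$ says more: most of the distance is covered in uninterrupted runs far longer than the mean gap.

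The bounds also determine the shape of the fundamental diagram. Equation (2) gives $1-J/q=\rho+(1-\rho)\Delta$. Inserting Eqs. (7) and (14), we find

$$
1-\frac Jq\asymp\rho+\Big(\frac q\rho\Big)^{3/4},\qquad Cq\le\rho\le\frac12 , \tag{22}
$$

on the infinite road and on large rings. Over this range the flow is largest at

$$
\rho^*\asymp q^{3/7},\qquad q-J(\rho^*)\asymp q^{10/7}. \tag{23}
$$

The density $\rho^*$ lies far above the density of order $q$ at which jams are expected to appear [5]. On the way to $\rho^*$, the flow of the already jammed traffic rises with density. Coexistence with a compact jam would instead give the falling line $J=q(1-\rho)$.

### C. Nagel-Schreckenberg with $\rho\propto1-p$

If $\rho/q$ is held at a sufficiently large constant, Eq. (20) shows that $n_J$ stays bounded and $\Delta$ stays away from zero as $p\to1$. This confirms the finding of Ref. [11] in that range.

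The split-up seen in their simulations can be established without any condition on the density. Start with a compact jam of cars $i\ge0$ at $y=0$, with arbitrary traffic ahead. Equation (6) does not depend on $h$. With $d=\lfloor1/q\rfloor$ and $m=1$, it gives $z_n\ge(1+c)n/q$ for small $q$, at a position at most $Cn/q$.

The delay of these cars cannot exceed their time at rest. Leaving the original jam takes car $n$ only $n/q+o(n)$ steps, so it spends at least $cn/q$ further steps in secondary jams. The slowing of jam dissolution that was estimated in Ref. [5] thus remains a finite relative effect as $p\to1$, for every $v_{\max}\ge3$.

## IV. Conclusion

We have obtained a criterion for condensation in the NS model with multistep acceleration and strong overbraking. Split-up does not exclude condensation by itself. It competes with merging, and the ratio $\rho/(1-p)$ decides the outcome. In dilute jammed traffic the jam size diverges, and the inflow matches the outflow, exactly when this ratio diverges. The exponents $3/4$ and $3/7$ are the same for all $v_{\max}\ge3$, because three kicks suffice to start a new jam in each case.

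The results have three limits. First, Eqs. (20) and (22) fix exponents but not prefactors. Second, $n_J$ is a typical size on the infinite road: our bounds neither exclude rare, much larger jams nor assert that a single jam holds all cars. Third, the two bounds on $n_J$ no longer match for $\rho\gg q^{3/7}$. There the empty site that a halting car leaves in front of it becomes important, and the problem resembles the asymmetric chipping model [6,7]. Whether $n_J$ diverges as $p\to1$ at fixed density remains open.
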